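\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{deflem}[theorem]{Definition and Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\head}[1]{\medskip\noindent{\large\bf #1}\par\smallskip}

\title{A direct calculation of the character of\\ Connes' Fredholm module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A Fredholm module over an algebra assigns an integer to every class in
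$K$-theory, and its character is a cyclic cocycle which computes these
integers. For $\theta$-summable modules Connes \cite{Co1} constructed such a
character $Ch_\epsilon$ in entire cyclic cohomology. It is given by explicit
formulas, but its class is hard to identify when the module is not finitely
summable.

An important test case comes from a discrete subgroup $\Gamma$ of a semisimple
Lie group $G$. The Witten operator of the squared distance function on $G/K$
defines a $\theta$-summable module $\cE_\Gamma$ over a dense subalgebra
$\cA(\Gamma)$ of $C^*_r(\Gamma)$, which represents Kasparov's $\gamma$-element.
Connes asked for a proof that its character is cohomologous to the canonical
trace $\tau$ (see \cite[pp.~407--414]{Co3} and \cite[5.2]{Pu}). Puschnigg
\cite[5.6]{Pu} proved this in local cyclic cohomology for cocompact lattices of
real rank one. We give a short proof of his theorem, with a supplement in the
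entire theory.

\begin{theorem}\label{main}
Let $\Gamma$ be a torsion free, discrete, cocompact subgroup of a semisimple
Lie group of real rank one. Then
\[
[Ch_\epsilon(\cE_\Gamma)]=[\tau]\in HC^0_{loc}(\cA(\Gamma)).
\]
On the Sobolev algebra $H^k(\Gamma)\subset\cA(\Gamma)$, for $k$ large, the two
classes already agree in entire cyclic cohomology.
\end{theorem}

We take for $\cA(\Gamma)$ the largest possible domain of the module, so the
first assertion restricts to every other one. The hypothesis on torsion appears
in \cite[5.6]{Pu}, though not in the introduction of that paper. It is
necessary: the average over a nontrivial finite subgroup is an idempotent whose
trace is not an integer.

The proof in \cite{Pu}, the only one known to us, has two long parts. The first
compares $Ch_\epsilon$ with the bivariant Chern--Connes character, by means of
operator valued distributions and universal algebras. The second rests on the
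calculation in \cite{Pu3} of the equivariant character of the $\gamma$-element
and of the local cyclic cohomology of convolution algebras of hyperbolic groups.
(A later bivariant result on the $\gamma$-element \cite{Pu4} uses Lafforgue's
work on the Baum--Connes conjecture with coefficients.)

We need none of this, because we write down a cochain whose coboundary is the
difference of the two cocycles. The value of the JLO cocycle on a word
$(g_0,\dots,g_n)$ is the integral of a differential form attached to a path
which jumps through the points $g_0\cdots g_io$ of $G/K$. We deform this form in
one of two ways. If $g_0\cdots g_n\neq1$, we slow down the diffusion, and the
form tends to $0$. If $g_0\cdots g_n=1$, the path is a loop. We contract it to
its barycentre, and the form becomes the constant $1$. Both homotopies satisfy
estimates which rapid decay converts into entire growth.

Besides standard heat kernel theory we quote four general results: the equality
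of Connes' class with the JLO class, rapid decay, weak amenability, and the
invariance of local cyclic cohomology under passage to smooth subalgebras. The
last three are also used in \cite{Pu}.

The same invariance gives a one-page proof of the second main result of
\cite{Pu}. We include it, although Theorem \ref{main} no longer depends on it.

\begin{theorem}\label{comp}
Let $\cE$ be an even $\theta$-summable Fredholm module over a Banach algebra
$A$, and let $[\cE]\in KK(\overline A,\C)$ be its class over the separable
$C^*$-closure $\overline A$. Then $[Ch_\epsilon(\cE)]$ and the Chern--Connes
character $ch_{biv}([\cE])$ have the same image in $HC^0_{loc}(A)$.
\end{theorem}

Several ideas below are borrowed. Connes \cite{Co3} already approached the
problem by deforming the operator in the heat kernel formula. The splitting by
conjugacy classes goes back to Burghelea \cite{Bu} and is central in
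\cite{Pu,Pu3}. Section 2 is a version for step paths of Bismut's Chern character
on loop space \cite{Bi} and of its relation to cyclic homology \cite{Jn,GJP}.
The first homotopy is modelled on the heat kernel proof of Atiyah's $L^2$-index
theorem \cite{At} and uses Davies' exponential weights \cite{Da}. Lemma
\ref{flat} adapts an observation of Bismut and Lott \cite{BL} on flat
superconnections. We have not found the contraction to the barycentre, or the
argument of Section 4, used for these problems before.

\tableofcontents

\section{Fredholm modules and their characters}

We recall the results to be quoted and prove the analytic estimates for Connes'
module.

\head{Cyclic cohomology theories}

A cochain $\psi=(\psi_n)$ on a unital algebra is a sequence of $(n+1)$-linear
forms. It is normalized if $\psi_n(a_0,\dots,a_n)=0$ whenever $a_i=1$ for some
$i\geq1$. On normalized cochains
\begin{align*}
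b\psi(a_0,\dots,a_n)&=\sum_{i=0}^{n-1}(-1)^i\psi(\dots,a_ia_{i+1},\dots)
+(-1)^n\psi(a_na_0,a_1,\dots,a_{n-1}),\\
B\psi(a_0,\dots,a_n)&=\sum_{j=0}^n(-1)^{nj}
\psi(1,a_j,\dots,a_n,a_0,\dots,a_{j-1}).
\end{align*}
A cochain on a Banach algebra is entire if $\sum\sqrt{n!}\,\|\psi_n\|z^n$ is an
entire function. The $(b+B)$-cohomology of the entire cochains is
$HC^*_\epsilon$. It maps naturally to local cyclic cohomology $HC^*_{loc}$.
Theorem \ref{main} requires only one property of the latter theory.

\begin{theorem}[{\cite[Section 3 and 5.15]{Pu2}, \cite[6.21]{Me}}]\label{smooth}
A continuous inclusion $A_1\subset A$ of Banach algebras induces an isomorphism
in $HC^*_{loc}$ if the following two conditions hold.
\begin{itemize}
\item[a)] If a compact set $S\subset A_1$ lies in the open unit ball of $A$, then
the products of elements of $S$ form a precompact subset of $A_1$.
\item[b)] There are bounded linear maps $\sigma_j:A\to A_1$ such that
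$\sigma_j(a)\to a$ in $A$ for every $a\in A$.
\end{itemize}
\end{theorem}

Condition a) holds if $A$ is an algebra of operators and the norm of $A_1$ is
$\sum_{j\leq k}\|\delta^ja\|/j!$, where $\delta$ is the commutator with a
selfadjoint operator. Indeed, if $S$ lies in the ball of radius $q<1$ of $A$,
the Leibniz rule bounds the $A_1$-norm of a product of $n$ elements of $S$ by
$C_Sn^kq^n$.

\head{The character of a $\theta$-summable module}

An even $\theta$-summable module over $A$ consists of a graded Hilbert space with
an even representation of $A$ and an odd selfadjoint operator $D$. One requires
that $a$ and $[D,a]$ have norm $O(\|a\|_A)$ and that $\Tr e^{-tD^2}<\infty$ for
all $t>0$. By \cite{Co2} the class $[Ch_\epsilon]\in HC^0_\epsilon(A)$ is
represented by the cocycle of Jaffe, Lesniewski and Osterwalder \cite{JLO},
\begin{equation}\label{jlo}
Ch_n(a_0,\dots,a_n)=\int\Str\bigl(a_0e^{-t_0D^2}[D,a_1]e^{-t_1D^2}\cdots
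[D,a_n]e^{-t_nD^2}\bigr)\,dt,
\end{equation}
where the integral is over the simplex $t_i\geq0$, $\sum t_i=1$. This class is
unchanged by bounded perturbations of $D$, and its pairing with a projection $p$
is the index of $pDp$ \cite{GS}.

\head{Connes' module}

Let $G$ be connected, with finite centre and of real rank one, and let $\Gamma$
be as in Theorem \ref{main}. It acts freely and cocompactly on $X=G/K$. Fix
$o\in X$ and put $m=\dim X$ and $\ell(g)=\dist(o,go)$. The letters $c,C$ denote
positive constants depending only on $X$ and $\Gamma$.

Let $\varphi_y=\dist(\cdot,y)^2$ and $V_y=\operatorname{grad}\varphi_y$. Since the
curvature is nonpositive,
\begin{equation}\label{cat}
\Hess\varphi_y\geq2,\qquad |V_y-V_{y'}|\leq2\dist(y,y').
\end{equation}
The explicit Jacobi fields of a rank one space show that each covariant
derivative of positive order of $(x,y)\mapsto\varphi_y(x)$ is $O(1+\dist(x,y))$.

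\begin{definition}
Let $\cH$ be the space of square integrable forms on $X$, graded by parity, and
let $Q=d_X+d_X^*$. For $0<s\leq1$ and $y\in X$ put
\[
D_{s,y}=sQ+(d_X\varphi_y\wedge{})+(d_X\varphi_y\wedge{})^*.
\]
Connes' module is $\cE_\Gamma=(\cH,D_{1,o})$. Its domain $\cA(\Gamma)$ consists of
all $a\in C^*_r(\Gamma)$ for which $[D_{1,o},a]$ is bounded, with the norm
$\|a\|+\|[D_{1,o},a]\|$.
\end{definition}

We have chosen the sign of $\varphi$ which gives index $1$, as the
$\gamma$-element requires. By Hodge duality the opposite sign, printed in
\cite[(5.1)]{Pu}, only shifts the grading by $m$.

Every isometry $g$ of $X$ satisfies $gD_{s,y}g^{-1}=D_{s,gy}$. By \eqref{cat},
$D_{s,y}-D_{s,y'}$ is a multiplication operator of norm at most $2\dist(y,y')$.
In particular $[D_{s,o},g]=(D_{s,o}-D_{s,go})g$ has norm at most $2\ell(g)$.

\begin{lemma}\label{dom}
The operators $D=D_{s,y}$ are selfadjoint on a common domain $W$, depend smoothly
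on $(s,y)$ as maps $W\to\cH$, and have index $1$. Moreover
$s\|Qv\|\leq C(\|Dv\|+\|v\|)$.
\end{lemma}

\begin{proof}
As $X$ is complete, $D$ is essentially selfadjoint on compactly supported smooth
forms. Put $r=\dist(\cdot,y)$. The Weitzenb\"ock formula reads
\begin{equation}\label{weitz}
D^2=(s\nabla+d_X\varphi_y)^*(s\nabla+d_X\varphi_y)+s^2R+2s\Hess\varphi_y
=s^2\nabla^*\nabla+U.
\end{equation}
Here $R$ is a bounded curvature term, the Hessian acts on forms as a derivation,
and $U=4r^2+O(1+r)\geq r^2-C$. The second expression shows that
$W=\{v:\nabla v,\ rv\in L^2\}$ and that the resolvent is compact, and it gives
the estimate. Smoothness follows from the bounds on the derivatives of $\varphi$.
So the index is constant. For small $s$ the first expression is strictly positive
on forms of positive degree, and on functions its kernel is
$\C e^{-\varphi_y/s}$.
\end{proof}

Fix $\kappa$ so large that $\sum_{g\in\Gamma}e^{-\kappa\dist(x,gx)/2}$ is bounded
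on $X$. For an operator $T$ on $\cH$ put $N_s(T)=\sup_h\|e^hTe^{-h}\|$, where $h$
runs over the bounded real functions on $X$ with Lipschitz constant at most
$\kappa/s$. This norm is submultiplicative, and it equals the operator norm on
multiplication operators.

\begin{lemma}\label{heat}
Let $s,t\in(0,1]$.
\begin{itemize}
\item[a)] For $D=D_{s,y}$ one has $N_s(e^{-tD^2})\leq C$ and
$N_s(Qe^{-tD^2})\leq Cs^{-1}t^{-1/2}$.
\item[b)] For $D=D_{s,o}$ the Hilbert--Schmidt norm of $e^{-tD^2}$ is at most
$Cs^{-m/2}e^{C/t}$. There is a function $f_{s,t}\geq0$ on $\Gamma$ such that, for
all $T$ and $g$,
\[
|\Str(e^{-tD^2}Tg\,e^{-tD^2})|\leq N_s(T)f_{s,t}(g),\qquad
\sum_{g\neq1}f_{s,t}(g)\leq Ce^{C/t}e^{-c/s}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
a) The operator $e^hDe^{-h}-D$ has norm at most $\kappa$. Hence
$N_s(e^{i\xi D})\leq e^{\kappa|\xi|}$. The formula
$e^{-tD^2}=(4\pi t)^{-1/2}\int e^{-\xi^2/4t}e^{i\xi D}d\xi$ and its analogue for
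$De^{-tD^2}$ give $N_s(e^{-tD^2})\leq C$ and $N_s(De^{-tD^2})\leq Ct^{-1/2}$.
Lemma \ref{dom}, applied to $e^hv$, gives
$s\|e^hQv\|\leq C(\|e^hDv\|+\|e^hv\|)$. The second bound follows.

b) Let $k_x=k(\cdot,x)$ be the kernel of $e^{-tD^2}$, and let $p$ be the scalar
heat kernel at time $s^2t$. By \eqref{weitz} and the Feynman--Kac formula
\cite{Gu},
\[
|k(x',x)|\leq C\,p(x',x)\,
\mathbb E_{x,x'}\Bigl[\exp\Bigl(-\int_0^tr(\omega_\sigma)^2d\sigma\Bigr)\Bigr],
\]
where $\omega$ is Brownian motion at speed $s^2$, conditioned to go from $x$ to
$x'$. Put $h_x=\kappa\dist(\cdot,x)/s$ and $\mu(x)=\|e^{h_x}k_x\|_{L^2}^2$. The
Gaussian bound $p\leq C(s^2t)^{-m/2}e^{-\dist^2/5s^2t}$ \cite{CLY} gives
$e^{2h_x}p(\cdot,x)\leq C(s^2t)^{-m/2}$. The expectation is at most $1$, so
\begin{align*}
\int_X\mu&\leq C(s^2t)^{-m/2}\int_X\mathbb E_x
\Bigl[\exp\Bigl(-\int_0^tr(\omega_\sigma)^2d\sigma\Bigr)\Bigr]dx\\
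&\leq C(s^2t)^{-m/2}\int_Xe^{-tr^2}\ \leq\ Cs^{-m}e^{C/t}.
\end{align*}
The second step uses Jensen's inequality in $\sigma$ and the invariance of volume
under Brownian motion. The third uses that volume grows at most exponentially.
This bounds the Hilbert--Schmidt norm.

The supertrace in question is $\int_X\operatorname{str}(k_x^*Tgk_x)\,dx$.
Truncating the weight $h_{gx}$ shows that
$\|e^{h_{gx}}Tgk_x\|\leq N_s(T)\mu(x)^{1/2}$. Since
$h_x+h_{gx}\geq\kappa\dist(x,gx)/s$, we may take
\[
f_{s,t}(g)=\int_Xe^{-\kappa\dist(x,gx)/s}\mu(x)\,dx.
\]
The action is free and cocompact, so $\dist(x,gx)\geq c$ for $g\neq1$. Thus
$\sum_{g\neq1}e^{-\kappa\dist(x,gx)/s}\leq Ce^{-c/s}$ by the choice of $\kappa$.
Decreasing $c$ absorbs the factor $s^{-m}$.
\end{proof}

\head{Rapid decay}

Let $H^k(\Gamma)$ be the completion of $\C\Gamma$ for the norm
$\|a\|_k=\|(1+\ell)^ka\|_{\ell^2}$. Jolissaint's theorem \cite{Jo} provides an
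integer $k_0$ such that $\|a\|_{C^*_r}\leq C\|a\|_{k_0}$. Fix an integer
$k\geq k_0+2$. The inequality
$(1+\ell(gg'))^k\leq2^k\bigl((1+\ell(g))^k+(1+\ell(g'))^k\bigr)$ then makes
$H^k(\Gamma)$ a Banach algebra, after rescaling the norm. It embeds continuously
in $\cA(\Gamma)$, because $|[D_{1,o},a]v|\leq2(\ell|a|)\cdot|v|$ pointwise and
$L^2(X)$ is a multiple of the regular representation.

\begin{deflem}\label{tame}
Call a normalized cochain $\psi$ on $\C\Gamma$ tame if there are functions
$f_n\geq0$ on $\Gamma$ with $\sum_gf_n(g)\leq C^{n+1}$ and
\[
|\psi_n(g_0,\dots,g_n)|\leq\frac1{n!}\prod_{i=0}^n(1+\ell(g_i))^2\,
\sum_{j=0}^nf_n(g_j\cdots g_ng_0\cdots g_{j-1}).
\]
A tame cochain extends to an entire cochain on $H^k(\Gamma)$.
\end{deflem}

\begin{proof}
Put $\hat a=(1+\ell)^2|a|$. Each coefficient of
$\hat a_j\cdots\hat a_n\hat a_0\cdots\hat a_{j-1}$ is at most
$\prod\|\hat a_i\|_{C^*_r}\leq\prod C\|a_i\|_k$. Therefore
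$\|\psi_n\|\leq C^{n+1}/n!$.
\end{proof}

\section{The character as a form on loops}

In this section we derive one transgression formula which covers both
homotopies.

\head{Loop forms}

Let $\Theta_n=\{\theta\in\R^{n+1}:\theta_0\leq\dots\leq\theta_n\leq\theta_0+1\}$.
Put $\theta_{n+1}=\theta_0+1$ and $t_i=\theta_{i+1}-\theta_i$. Let
$\Delta_n\subset\Theta_n$ be the simplex $\theta_0=0$, oriented by
$d\theta_1\cdots d\theta_n$, and let $\iota$ be contraction with
$\sum\partial/\partial\theta_i$. We think of the $\theta_i$ as points of a circle
which carry labels $g_i\in\Gamma$.

\begin{definition}
A loop form $\omega$ assigns to each word $(g_0,\dots,g_n)$ a continuous
differential form on $\Theta_n$, smooth in the interior, subject to four rules.
\begin{itemize}
\item[(L1)] It is invariant under simultaneous translation of the $\theta_i$.
\item[(L2)] It is invariant under the substitution
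\[
(g_0,\dots,g_n;\theta_0,\dots,\theta_n)\mapsto
(g_1,\dots,g_n,g_0;\theta_1,\dots,\theta_{n+1}).
\]
\item[(L3)] For $i<n$ it restricts on the face $t_i=0$ to the form of the word
$(\dots,g_ig_{i+1},\dots)$.
\item[(L4)] If $g_i=1$ and $n\geq1$, it is the pullback of the form obtained by
deleting $g_i$ and $\theta_i$.
\end{itemize}
A loop form with parameter $\lambda\in[\lambda_0,\lambda_1]$ is defined in the same
way on $[\lambda_0,\lambda_1]\times\Theta_n$.
\end{definition}

A loop form defines a cochain on $\C\Gamma$, normalized by (L4):
\begin{equation}\label{I}
I(\omega)_n(g_0,\dots,g_n)=(-1)^{n(n+1)/2}\int_{\Delta_n}\omega(g_0,\dots,g_n).
\end{equation}

\begin{lemma}\label{stokes}
Let $\Omega=\alpha_\lambda+d\lambda\wedge\beta_\lambda$ be a loop form of even
degree with parameter, and suppose that $(d+\iota)\Omega=0$. Then
\[
I(\alpha_{\lambda_0})-I(\alpha_{\lambda_1})
=(b+B)\int_{\lambda_0}^{\lambda_1}I(\beta_\lambda)\,d\lambda.
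\]
\end{lemma}

\begin{proof}
Put $\omega=\int\beta_\lambda\,d\lambda$. The hypothesis gives
$\alpha_{\lambda_1}-\alpha_{\lambda_0}=d\omega+\iota\omega$. The oriented boundary
of $\Delta_n$ is $-\sum(-1)^i\{t_i=0\}$. So Stokes' theorem, (L2) and (L3) give
$\int d\omega=-b\int\omega$.

By (L1), $\int_{\Delta_n}\iota\omega$ is the integral of $\omega$ over
$\{\theta\in\Theta_n:0\leq\theta_0\leq1\}$. Cut this set into the pieces
$\theta_{j-1}\leq1\leq\theta_j$, for $1\leq j\leq n+1$. The coordinates
$(\theta_j-1,\dots,\theta_n-1,\theta_0,\dots,\theta_{j-1})$ identify the $j$-th
piece with $\Delta_{n+1}$, with orientation sign $(-1)^{nj}$. By (L1), (L2) and
(L4) they carry our form to $\omega(1,g_j,\dots,g_n,g_0,\dots,g_{j-1})$. Hence
$\int\iota\omega=B\int\omega$.

With the signs of \eqref{I} this says that
$I(d\omega+\iota\omega)=-(b+B)I(\omega)$ in even degrees. In odd degrees both
sides vanish.
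\end{proof}

\head{The Chern form of a step path}

Fix $g\in\Gamma$ and consider $(0,1]\times X^{n+1}\times\Theta_n$, with coordinates
$(s,w_0,\dots,w_n,\theta)$. The letter $d$ denotes the exterior derivative of this
parameter space. As in \cite{Qu}, one-forms anticommute with odd operators and
brackets are graded. Put $w_{-1}=g^{-1}w_n$ and
\[
D_i=D_{s,w_i},\quad F_i=D_i^2+dD_i,\quad E_i=e^{-t_iF_i},\quad
J_i=1+d\theta_i\,(D_i-D_{i-1}).
\]
These operators are all even, except $D_i$. Define the even form
\begin{equation}\label{Omega}
\Omega=\Str(J_0E_0J_1E_1\cdots J_nE_n\,g).
\end{equation}

\begin{prop}\label{chern}
\begin{itemize}
\item[a)] The form $\Omega$ is continuous, it is smooth where all $t_i>0$, and
$(d+\iota)\Omega=0$.
\item[b)] Substituting $g=g_0\cdots g_n$ and $w_i=y_i:=g_0\cdots g_io$ gives a loop
form $\alpha_s+ds\wedge\beta_s$ with parameter $s$. The cochain $I(\alpha_s)$ is
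the JLO cocycle of $D_{s,o}$.
\end{itemize}
\end{prop}

\begin{proof}
a) By Lemma \ref{dom} and duality, $D_i$ is smooth as a map $W\to\cH$ and as a map
$\cH\to W^*$. The resolvent of $F_i$ is a finite Neumann series in $dD_i$ and the
resolvent of $D_i^2$. So it is smooth as a map $W^*\to W$, and the same holds for
$E_i$ when $t_i>0$. Splitting $E_i$ into several factors and using Lemma
\ref{heat} b) gives smoothness in trace norm. Duhamel's formula shows that $E_i$
and its adjoint are bounded and strongly continuous up to $t_i=0$. (The only
unbounded part of $dD_i$ is $ds\,Q$. It occurs at most once and is controlled by
Lemma \ref{heat} a).) At every point some $t_i$ is positive, so $\Omega$ is
continuous.

Since $dF_i=-[D_i,dD_i]$, the resolvent of $F_i$ is annihilated by
$d+[D_i,\cdot\,]$. Hence $dE_i=-[D_i,E_i]-dt_i\,F_iE_i$, that is,
\[
(d+\iota)E_i=(-D_i+d\theta_iF_i)E_i+E_i(D_i-d\theta_{i+1}F_i).
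\]
Apply the Leibniz rule to \eqref{Omega} and collect the terms standing between
$E_{i-1}$ and $E_i$. For $i=0$ use $D_ng=gD_{-1}$ and the cyclicity of the
supertrace. These terms are the following three maps $W\to W^*$:
\begin{align*}
(D_{i-1}-d\theta_iF_{i-1})J_i&=D_{i-1}-d\theta_i\,(D_{i-1}D_i+dD_{i-1}),\\
(d+\iota)J_i&=D_i-D_{i-1}-d\theta_i\,(dD_i-dD_{i-1}),\\
J_i(-D_i+d\theta_iF_i)&=-D_i+d\theta_i\,(D_{i-1}D_i+dD_i).
\end{align*}
Their sum is zero.

b) Rule (L1) is clear. Rule (L2) follows from conjugation by $g_0$ and cyclicity.
On the face $t_i=0$ we have $E_i=1$ and
$J_iJ_{i+1}=1+d\theta_i(D_{i+1}-D_{i-1})$, so $w_i$ drops out. This is (L3). If
$g_i=1$, then $w_i=w_{i-1}$ and $J_i=1$, so the two adjacent heat operators merge.
This is (L4). Finally, for $D=D_{s,o}$,
\[
g_0\cdots g_{i-1}[D,g_i]=(D_{i-1}-D_i)\,g_0\cdots g_i.
\]
Moving the $d\theta_i$ to the left, we see that the top coefficient of $\alpha_s$ on
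$\Delta_n$ is $(-1)^{n(n+1)/2}$ times the integrand of \eqref{jlo}.
\end{proof}

\section{The two homotopies}

Call a word homogeneous if its product is $1$, and inhomogeneous otherwise. The
operators $b,B$ and the rules (L1)--(L4) respect this distinction, so we may treat
the two kinds of words separately. From now on $Ch$ is the JLO cocycle of
$\cE_\Gamma$.

\head{Slowing down the diffusion}

\begin{prop}\label{inhom}
On inhomogeneous words, $Ch$ is the coboundary of a tame cochain.
\end{prop}

\begin{proof}
We use the loop form of Proposition \ref{chern} b) and write $D=D_{s,o}$. By
Duhamel's formula, $I(\beta_s)_n(g_0,\dots,g_n)$ is a sum over $0\leq i\leq n$ of
the integrals
\[
\pm\int\Str\bigl(g_0e^{-\sigma_0D^2}[D,g_1]\cdots[D,g_i]\,
e^{-\sigma_iD^2}Qe^{-\sigma_{i+1}D^2}\cdots[D,g_n]e^{-\sigma_{n+1}D^2}\bigr)d\sigma
\]
over the simplex $\sigma_0+\dots+\sigma_{n+1}=1$.

Put $u=1/(4n+8)$. At each point of the simplex some $\sigma_j$ is at least $4u$.
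Split two factors $e^{-uD^2}$ off the right end of $e^{-\sigma_jD^2}$ and cut the
trace between them. Then move the group elements to the right. The integrand
becomes $\pm\Str(e^{-uD^2}Tg'e^{-uD^2})$. Here $g'\neq1$ is the product of a cyclic
permutation of the word. The operator $T$ is a product of heat operators of various
$D_{s,y}$, one of them preceded by $Q$, and of multiplication operators of norms at
most $2\ell(g_1),\dots,2\ell(g_n)$. Lemma \ref{heat} a) gives
\[
N_s(T)\leq C^{n+1}s^{-1}\sigma_{i+1}^{-1/2}\,\ell(g_1)\cdots\ell(g_n).
\]
The integral of $\sigma_{i+1}^{-1/2}$ over the simplex is at most $2/n!$. So Lemma
\ref{heat} b) yields
\[
|I(\beta_s)_n(g_0,\dots,g_n)|\leq\frac{C^{n+1}}{s\,n!}\,\ell(g_1)\cdots\ell(g_n)
\sum_{j=0}^nf_{s,u}(g_j\cdots g_ng_0\cdots g_{j-1}),
\]
where $\sum_{g\neq1}f_{s,u}(g)\leq C^{n+1}e^{-c/s}$. Since $s^{-1}e^{-c/s}$ is
integrable on $(0,1]$, the inhomogeneous part of $\int_0^1I(\beta_s)\,ds$ is tame.

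The same estimate without $Q$ shows that $I(\alpha_s)\to0$ on each inhomogeneous
word as $s\to0$. Apply Lemma \ref{stokes} on $[s_0,1]$ and let $s_0\to0$. On these
words we obtain $Ch=-(b+B)\int_0^1I(\beta_s)\,ds$.
\end{proof}

\head{Contraction to the barycentre}

We now fix $s=1$ and write $D_y=D_{1,y}$. We first evaluate $\Omega$ on constant
loops.

\begin{lemma}\label{flat}
The form $\Str\exp(-D_y^2-dD_y)$ on the parameter space $X\ni y$ is the constant
$1$.
\end{lemma}

\begin{proof}
Write $dD_y=A^++A^-$, where $A^\pm$ changes the degree of the forms in $\cH$ by
$\pm1$. Let $\eta=d\varphi_y$ be the derivative of $\varphi_y$ with respect to $y$.
It is a one-form whose values are multiplication operators $W\to\cH$. It satisfies
$d\eta=0$, $\eta^2=0$ and $[D_y,\eta]=A^--A^+$. So the superconnection
$d+D_y+u\eta$ has curvature
\[
F(u)=D_y^2+(1-u)A^++(1+u)A^-.
\]
The Bianchi identity gives the usual transgression formula
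\[
\partial_u\Str e^{-F(u)}=-\Str([D_y,\eta]e^{-F(u)})=-d\Str(\eta e^{-F(u)}).
\]
The form $\Str(\eta e^{-F(u)})$ has odd degree and is invariant under all isometries
of $X$. The geodesic symmetry at $y$ acts by $-1$ on odd forms at $y$, so this form
vanishes. We may therefore replace $F(0)$ by $F(1)=D_y^2+2A^-$. Each term in the
Duhamel expansion of $e^{-F(1)}$ which contains $A^-$ lowers the degree, and so has
supertrace zero. What remains is $\Str e^{-D_y^2}$, which is the index $1$.
\end{proof}

\begin{prop}\label{hom}
On homogeneous words, $\tau-Ch$ is the coboundary of a tame cochain.
\end{prop}

\begin{proof}
Let $g_0\cdots g_n=1$ and $y_i=g_0\cdots g_io$. Let $z(\theta)$ be the barycentre of
$\sum t_i\delta_{y_i}$, that is, the minimum point of $\sum t_i\varphi_{y_i}$. By
\eqref{cat} it is unique and smooth in $\theta$. For $0\leq\lambda\leq1$ put
\[
w_i(\lambda,\theta)=\exp_z(\lambda\exp_z^{-1}y_i),
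\]
and substitute these points, with $s=1$ and $g=1$, in \eqref{Omega}. The barycentre
depends only on the measure $\sum t_i\delta_{y_i}$, and it does so equivariantly.
Hence the substitution commutes with $\iota$, and the verification of (L1)--(L4) in
Proposition \ref{chern} still applies. We obtain a $(d+\iota)$-closed loop form
$\alpha_\lambda+d\lambda\wedge\beta_\lambda$ on homogeneous words.

At $\lambda=1$ we have $w_i=y_i$, so $I(\alpha_1)=Ch$. At $\lambda=0$ all $w_i$
equal $z$, so $\alpha_0=1$ by Lemma \ref{flat}, and $I(\alpha_0)=\tau$. By Lemma
\ref{stokes} it remains to prove that $\int_0^1I(\beta_\lambda)\,d\lambda$ is tame.

Put $L=\ell(g_1)+\dots+\ell(g_n)$. For $1\leq i\leq n$, differentiating
$\sum t_jV_{y_j}(z)=0$ gives
\[
\Bigl(\sum t_j\Hess\varphi_{y_j}\Bigr)\frac{\partial z}{\partial\theta_i}
=V_{y_i}(z)-V_{y_{i-1}}(z).
\]
So $|\partial z/\partial\theta_i|\leq\dist(y_{i-1},y_i)=\ell(g_i)$ by \eqref{cat}.
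The barycentre lies in the convex hull of the $y_j$, so $\dist(z,y_j)\leq L$.
Convexity of the distance function now gives, for all $j$,
\begin{equation}\label{speeds}
\dist(w_{i-1},w_i)\leq\ell(g_i),\qquad
|\partial w_j/\partial\theta_i|\leq\ell(g_i),\qquad
|\partial w_j/\partial\lambda|\leq L.
\end{equation}

Expand the $E_j$ by Duhamel's formula and extract the coefficient of
$d\lambda\,d\theta_1\cdots d\theta_n$ on $[0,1]\times\Delta_n$. Each $d\theta_i$
comes either from $J_i$ or from an inserted $dD_j$, and $d\lambda$ comes from an
insertion. Fix one of these $2^n$ possibilities, with $q$ insertions, say. Summing
over their positions and orders amounts to integrating over $q$ independent
insertion times in $[0,1]$. The integrand is the supertrace of a product of heat
operators $e^{-\sigma D_w^2}$, whose times $\sigma$ add up to $1$, and of $n+1$
bounded operators. By \eqref{cat} and \eqref{speeds} the latter have norms at most
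$2\ell(g_1),\dots,2\ell(g_n),2L$. All $D_w$ are unitarily equivalent, and $\Delta_n$
has volume $1/n!$. So H\"older's inequality for Schatten norms gives
\[
|I(\beta_\lambda)_n(g_0,\dots,g_n)|\leq
\frac{2^{2n+1}}{n!}\Tr(e^{-D_o^2})\,L\,\ell(g_1)\cdots\ell(g_n).
\]
Since $L\leq\prod(1+\ell(g_i))$, this is the required bound, with $f_n$ supported
at $1$.
\end{proof}

\section{Comparison of characters}

This section is independent of Sections 2 and 3. We use three further standard facts
\cite{Pu1,Pu2,Me}. The theory $HC_{loc}$ is split exact. A rank one projection
induces an isomorphism $HC^0_{loc}(\mathcal K)\cong HC^0_{loc}(\C)=\C$, where
$\mathcal K$ is the algebra of compact operators. The character
$ch_{biv}:KK(-,\C)\to HC^0_{loc}(-)$ is natural and additive on separable
$C^*$-algebras, and over $\C$ it is the index. The idea is to extend the JLO class to
a $C^*$-algebra on which these facts determine it. As in Cuntz's picture of
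$KK$-theory \cite{Cu}, this algebra consists of pairs of operators.

\begin{proof}[Proof of Theorem \ref{comp}]
Add to the Hilbert space a copy of $\ker D$ with the opposite grading, on which $A$
acts by zero. A finite rank perturbation then makes $D$ invertible. Neither class
changes. Identify $\cH^-$ with $\cH^+$ by $F=D|D|^{-1}$. Then
$D=\left(\begin{smallmatrix}0&\Lambda\\ \Lambda&0\end{smallmatrix}\right)$, where
$\Lambda$ is positive with compact inverse, and even operators are pairs $(x,y)$ of
operators on $\cH^+$.

Let $\mathfrak B\supset\mathcal K$ be the $C^*$-algebra of operators $y$ for which
$t\mapsto e^{it\Lambda}ye^{-it\Lambda}$ is norm continuous. Let
$\mathfrak B_1\subset\mathfrak B$ consist of those with $[\Lambda,y]$ bounded. Put
\[
\mathfrak P=\{(x,y)\in\mathfrak B\oplus\mathfrak B:x-y\in\mathcal K\},
\]
and let $\mathfrak P_1$ be the algebra of all even operators having bounded commutator
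with $D$. We give $\mathfrak B_1$ and $\mathfrak P_1$ their graph norms. The JLO cocycle
is defined on $\mathfrak P_1$, and the representation maps $A$ into $\mathfrak P_1$.

If $(x,y)\in\mathfrak P_1$, then $\Lambda x-y\Lambda$ and $\Lambda y-x\Lambda$ are
bounded. Adding them shows that $x+y\in\mathfrak B_1$. Subtracting them shows that
$Z=\Lambda(x-y)+(x-y)\Lambda$ is bounded, so
$x-y=\int_0^\infty e^{-t\Lambda}Ze^{-t\Lambda}dt$ is compact. Thus
$\mathfrak P_1\subset\mathfrak P$.

Let $p_j$ be the spectral projection of $\Lambda$ for $[0,j]$. The maps
\[
\sigma_j(y)=j\int_0^{1/j}e^{it\Lambda}ye^{-it\Lambda}dt,\qquad
(x,y)\mapsto\bigl(\sigma_j(y)+p_j(x-y)p_j,\ \sigma_j(y)\bigr)
\]
verify condition b) of Theorem \ref{smooth} for $\mathfrak B_1\subset\mathfrak B$ and
$\mathfrak P_1\subset\mathfrak P$, and condition a) holds by the Leibniz rule. So the JLO
class extends to a unique class $\chi\in HC^0_{loc}(\mathfrak P)$.

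On the diagonal copy of $\mathfrak B_1$, the odd involution $F$ commutes with every
factor in \eqref{jlo}, so the JLO cocycle vanishes there. Hence $\chi$ vanishes on the
diagonal copy of $\mathfrak B$. If $p$ is a rank one projection commuting with
$\Lambda$, the index formula shows that $\chi$ takes the value $1$ on $(p,0)$. By split
exactness these two properties determine a class on the split extension
$\mathcal K\to\mathfrak P\to\mathfrak B$.

The same is true if $\mathfrak B$ is replaced by a separable $C^*$-subalgebra
$\mathfrak B'\supset\mathcal K$, and $\mathfrak P$ by the corresponding algebra
$\mathfrak P'$. Choose $\mathfrak B'$ so that $\overline A$ maps into $\mathfrak P'$. The
Fredholm module $(\cH,F)$ over $\mathfrak P'$ is degenerate on the diagonal and has index
$1$ on $(p,0)$. So its Chern--Connes character is the restriction of $\chi$. This module
pulls back to $[\cE]$ on $\overline A$, and $\chi$ pulls back to the JLO class on $A$.
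\end{proof}

\section{Connes' problem}

It remains to combine the two homotopies and to pass from $H^k(\Gamma)$ to
$\cA(\Gamma)$.

\begin{proof}[Proof of Theorem \ref{main}]
The trace $\tau$ vanishes on inhomogeneous words. So Propositions \ref{inhom} and
\ref{hom} give a tame cochain $\psi$ on $\C\Gamma$ with
\[
\tau-Ch=(b+B)\psi.
\]
By Lemma \ref{tame}, $\psi$ is entire on $H^k(\Gamma)$, and the identity extends to that
algebra by continuity. Hence $[Ch_\epsilon(\cE_\Gamma)]=[\tau]$ in
$HC^0_\epsilon(H^k(\Gamma))$.

As in \cite{CM}, let $\delta$ be the commutator with multiplication by $\ell$ on
$\ell^2(\Gamma)$. Let $\mathcal R\subset C^*_r(\Gamma)$ be the completion of $\C\Gamma$ for
the norm $\sum_{j\leq k}\|\delta^ja\|/j!$. The operator $\delta^ja$ sends the basis vector
at $1$ to $\ell^ja$. So we have continuous inclusions
\[
\mathcal R\subset H^k(\Gamma)\subset\cA(\Gamma)\subset C^*_r(\Gamma).
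\]
By the Leibniz rule, both $\mathcal R$ and $\cA(\Gamma)$ satisfy condition a) of Theorem
\ref{smooth} in $C^*_r(\Gamma)$. The group $\Gamma$ is weakly amenable \cite{CH}. Thus there
are finitely supported functions on $\Gamma$ which tend pointwise to $1$ and act on
$C^*_r(\Gamma)$ as multipliers of uniformly bounded norm. They give condition b) for both
subalgebras.

It follows that restriction from $HC^0_{loc}(\cA(\Gamma))$ to $HC^0_{loc}(\mathcal R)$ is an
isomorphism. The classes $[Ch_\epsilon(\cE_\Gamma)]$ and $[\tau]$ agree on $\mathcal R$,
because they agree on $H^k(\Gamma)$. So they agree on $\cA(\Gamma)$.
\end{proof}

The proof also shows that restriction from $C^*_r(\Gamma)$ to $\cA(\Gamma)$ is an isomorphism
in $HC^0_{loc}$. Together with Theorem \ref{comp} this recovers \cite[5.5]{Pu}:
\[
ch_{biv}([\cE_\Gamma])=[\tau]\in HC^0_{loc}(C^*_r(\Gamma)).
\]
As in \cite{Co3,Pu}, it follows that $\tau$ takes integer values on idempotents. Since $\tau$
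is faithful, this gives the known fact that $0$ and $1$ are the only idempotents of
$C^*_r(\Gamma)$.

\end{document}
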